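\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathsf{1}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Exponential moments for arbitrary weights]{Brownian intersection local times:\\ Exponential moments for arbitrary weights\\ and the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J65, 60J55, 60F10}
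\keywords{Intersection local time, exponential moment, gauge theorem, upper tail}

\begin{abstract}
Let $\ell$ be the intersection local time of $p\ge2$ independent Brownian motions, killed on leaving any domain that has a Green function. For arbitrary nonnegative Borel functions $\varphi_1,\dots,\varphi_n$ we show that
$$\E_x\Big[\exp\Big(\sum_{i=1}^n\langle\varphi_i,\ell\rangle^{1/p}\Big)\Big]$$
is bounded in $x$ if and only if the means $\E_x\langle\varphi_i,\ell\rangle$ are bounded and the variational constant of K\"onig and M\"orters exceeds one. The criterion includes the critical case and needs no compactness, in contrast to the case $p=1$. We also identify the upper tails, with an estimate that is uniform in the domain and the weights.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}

Let $W$ be a Brownian motion and $T$ its exit time from a domain $B\subset\R^d$. It is a classical problem to decide for which potentials $v\ge0$ the \emph{gauge}
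$$x\mapsto\E_x\Big[\exp\int_0^Tv(W(s))\,ds\Big]$$
is finite. Pinsky \cite{Pi86} gave a variational answer for continuous potentials on smooth bounded domains. Z.-Q.~Chen \cite{Ch02} and Takeda \cite{Ta02} showed that, for $v$ in the Green-tight Kato class, the gauge is bounded if and only if the infimum of $\frac12\|\nabla\psi\|_2^2$ over all $\psi\in C_{\rm c}^\infty(B)$ with $\int v\psi^2=1$ exceeds one. Green-tightness is a compactness assumption. It cannot be replaced by the obvious necessary condition that the exponent has bounded mean.

For $p$ independent motions the occupation measure is replaced by the \emph{intersection local time} $\ell$. K\"onig and M\"orters \cite[Theorem~1.1]{KM06} found a constant $\Theta$ such that $\sum_i\langle\varphi_i,\ell\rangle^{1/p}$ has a finite exponential moment if $\Theta>1$ and an infinite one if $\Theta<1$. Their weights $\varphi_i$ are bounded and have compact support, their domain is bounded or the whole space, and the case $\Theta=1$ is left undecided.

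In this paper we remove these restrictions and give a necessary and sufficient condition for bounded exponential moments. For $p\ge2$ the answer is simpler than for one motion: once the means are bounded, the variational constant alone decides. The reason is a combinatorial estimate for symmetrised products of kernels, which holds on every $\sigma$-finite measure space with the same constants.

\subsection{Brownian intersection local times}

Throughout, $p\ge2$ is an integer with $p(d-2)<d$, and $q=p/(p-1)$. Thus $d\le2$, or $d=3$ and $p=2$. Let $B\subset\R^d$ be a connected open set in which killed Brownian motion is transient. We denote its transition density by $\mathsf p_t$ and its Green function by $G=\int_0^\infty\mathsf p_t\,dt$. Nothing is assumed about the size or the boundary of $B$.

Under $\P_x$, for $x=(x_1,\dots,x_p)\in B^p$, let $W^1,\dots,W^p$ be independent Brownian motions started at $x_1,\dots,x_p$, with exit times $T^1,\dots,T^p$ from $B$. Their intersection local time is the random measure on $B$ given formally by
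$$\ell(dy)=\prod_{j=1}^p\Big(\int_0^{T^j}\delta_y(W^j(s))\,ds\Big)\,dy.$$
See \cite[Section~2]{KM02} for constructions. A general domain is handled by exhaustion with bounded ones.

Let $\D(B)$ be the completion of $C_{\rm c}^\infty(B)$ in the norm $\|\nabla\psi\|_2$. By transience this is a space of functions, and it equals $H_0^1(B)$ if $B$ is bounded.

\subsection{The main results}

Let $\phi=(\phi_1,\dots,\phi_n)$ be any family of Borel functions $B\to[0,\infty)$, not all zero almost everywhere. Put
$$X=\sum_{i=1}^nX_i,\qquad X_i=\langle\phi_i^{2p},\ell\rangle^{1/p},$$
and
\begin{equation}\label{Theta}
\Theta=\Theta(\phi)=\inf\Big\{\frac p2\|\nabla\psi\|_2^2\,:\,\psi\in\D(B),\ \sum_{i=1}^n\|\phi_i\psi\|_{2p}^2\ge1\Big\}.
\end{equation}
For Borel functions $u\ge0$ define
$$\K u(y)=\sum_{i=1}^n\int_BG(y,z)^p\,u(z)\,\phi_i^{2p}(z)\,dz.$$
In particular, $\K\1(y)$ is the mean of $\sum_i\langle\phi_i^{2p},\ell\rangle$ when all motions start at $y$.

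\begin{theorem}[Exponential moments]\label{main}
For every such domain $B$ and family $\phi$,
$$\sup_{x\in B^p}\E_x\big[e^X\big]<\infty\qquad\text{if and only if}\qquad\Theta(\phi)>1\ \text{ and }\ \sup_{y\in B}\K\1(y)<\infty.$$
\end{theorem}

Both directions have quantitative forms. They hold under the following condition:
\begin{equation}\label{cond}
\K u\le D^pu\quad\text{for some $D\in(0,\infty)$ and some Borel $u\colon B\to[1,\infty]$ with $u\not\equiv\infty$.}
\end{equation}
If $\K\1$ is bounded, then \eqref{cond} holds with $u=\1$.

\begin{theorem}[Upper tails]\label{tails}
Assume \eqref{cond}. Then $\Theta\ge p/(nD)$. For every $\eps\in(0,1]$ there is a constant $C$, depending only on $\eps$, $n$ and $p$, such that
\begin{equation}\label{uniform}
\E_x\Big[\exp\Big(\frac{\Theta X}{1+\eps D\Theta}\Big)\Big]\le C\prod_{j=1}^pu(x_j)^{1/p}\qquad\text{for all }x\in B^p.
\end{equation}
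Whenever the right hand side is finite,
\begin{equation}\label{tail}
\lim_{a\uparrow\infty}\frac1a\log\P_x\{X>a\}=-\Theta.
\end{equation}
\end{theorem}

\begin{theorem}[The critical case]\label{critical}
Assume \eqref{cond}. There is $c>0$ such that
\begin{equation}\label{blowup}
\sup_{x\in B^p}\E_x\big[e^{\theta X}\big]\ge c\,(\Theta-\theta)^{-(p+1)/2}\qquad\text{for }0\le\theta<\Theta.
\end{equation}
If the infimum in \eqref{Theta} is attained, the same bound holds at every fixed $x\in B^p$, with $c$ depending on $x$. In that case $\E_x[e^{\Theta X}]=\infty$ for all $x$.
\end{theorem}

Part (i) of the next corollary covers all domains and weights of \cite{KM06}, and completes the criterion given there.

\begin{cor}\label{cor}
Suppose that $\phi_1,\dots,\phi_n$ are bounded.
\begin{enumerate}
\item[(i)] If $B$ is bounded, or if $B=\R^3$ and the $\phi_i$ have compact support, then for each $x\in B^p$ we have $\E_x[e^X]<\infty$ if and only if $\Theta(\phi)>1$.
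\item[(ii)] If the mean exit time from $B$ is bounded, then \eqref{tail} holds for all $x$, and $\sup_x\E_x[e^X]<\infty$ if and only if $\Theta(\phi)>1$.
\end{enumerate}
\end{cor}

\begin{proof}
If the mean exit time is bounded, then $\sup_y\P_y\{T>t\}$ decays exponentially, by the Markov property. Moreover,
$$\|G(y,\cdot)\|_p\le\int_0^\infty\|\mathsf p_t(y,\cdot)\|_p\,dt\le\int_0^\infty(2\pi t)^{-d/(2q)}\,\P_y\{T>t\}^{1/p}\,dt.$$
As $d<2q$, the function $\K\1$ is bounded, and (ii) follows. It is also bounded in the second case of (i), where $G(y,z)^2=(2\pi|y-z|)^{-2}$. In both cases of (i) the infimum in \eqref{Theta} is attained, by the Rellich--Kondrachov theorem. Now apply Theorems~\ref{main} and~\ref{critical}.
\end{proof}

One might hope that the condition $\Theta>1$ characterises finiteness at a \emph{fixed} starting point for all weights. Both implications are false, as parts (ii) and (iii) below show. Part (i) shows that Theorem~\ref{main} needs $p\ge2$.

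\begin{prop}[Sharpness]\label{sharp}
Let $n=1$. In \textup{(ii)} and \textup{(iii)} let $B=\R^3$ and $p=2$, and start both motions at the origin.
\begin{enumerate}
\item[(i)] For $p=1$ there are $B$ and $\phi$ such that $\K\1$ is bounded and $\Theta>1$, but $\E_x[e^X]=\infty$ for all $x$.
\item[(ii)] There is a locally bounded $\phi$ with $\Theta\ge2$ and $\E_0[e^{X/3}]<\infty$, but $\E_0[e^X]=\infty$.
\item[(iii)] There is a bounded $\phi$ such that $\K\1$ is bounded and $\Theta=1$, but $\E_0[e^X]<\infty$.
\end{enumerate}
\end{prop}

\begin{remark}[Two examples without compactness]
Let $B\subset\R^3$ be bounded with $0\in B$, let $p=2$, and take $\phi_1^4(y)=1/|y|$. Then \eqref{cond} holds with $u$ a multiple of $1/|y|$. By scaling, $\Theta$ is the sharp Hardy--Sobolev constant of $\R^3$, whose extremal function is $1/(1+|y|)$, see \cite{Li83}. Hence, if $x_1,x_2\ne0$,
$$\lim_{a\uparrow\infty}a^{-1/2}\log\P_x\Big\{\int_B\frac{\ell(dy)}{|y|}>a\Big\}=-\sqrt{8\pi/3}.$$
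Next let $B$ be the unit disc and $\phi_1^{2p}(y)=4(1-|y|^2)^{-2}$. Then $\K\1$ is constant by M\"obius invariance, and finite because $p\ge2$. So \eqref{tail} gives the upper tail of the total intersection local time of $p$ Brownian motions that run forever in the hyperbolic plane.\hfill$\Diamond$
\end{remark}

\begin{remark}[Comparison with earlier results]
The limit \eqref{tail} was proved in \cite{KM02} for indicators of bounded sets, and in \cite{KM06} for bounded weights of compact support. K\"onig and Mukherjee \cite{KMu13} obtained a large deviation principle for $\ell$ in smooth bounded domains. For deterministic time horizons, Mori \cite{Mo18,Mo20a} treated other processes and unbounded smooth domains, and Park \cite{Pa26} treated $\R^d$ modulo shifts. These large deviation results concern bounded test functions, which, unlike ours, may change sign. For constant weights on the whole space, X.~Chen \cite{Ch04} and Chen and M\"orters \cite{CM09} overcome the lack of compactness by methods that use translation invariance. Boundedness of $\K\1$ is the zero order form of the $L^p$-Dynkin condition of Mori \cite{Mo20b}, who showed that this condition implies a Sobolev inequality. Here we show that it makes the best Sobolev constant the exact tail rate.\hfill$\Diamond$
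\end{remark}

\begin{remark}[Other processes]
The proofs of the three theorems use only the symmetry and strict positivity of $G$ and the formulas \eqref{legall} and \eqref{duality} below. They therefore apply to every transient, irreducible, symmetric Markov chain in continuous time on a countable set, with its Dirichlet form in place of $\frac12\|\nabla\psi\|_2^2$. If the weight sits on the common starting point, $X^p$ is a product of $p$ independent exponential variables, and \eqref{blowup} gives the true order. We do not prove a polynomial upper bound to accompany \eqref{blowup} in general.\hfill$\Diamond$
\end{remark}

\section{Overview and setup of the proof}

As in \cite{KM02,KM06}, we study high moments of $X$. Section~\ref{kernels} states a general estimate for kernels. Section~\ref{moments} connects it with the moments and states the matching lower bounds. The theorems are deduced in Section~\ref{completion}.

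\subsection{Symmetrised products of kernels}\label{kernels}

Let $(E,\mu)$ be a nontrivial $\sigma$-finite measure space, partitioned into measurable sets $E_1,\dots,E_n$. We call $i$ the \emph{colour} of the points of $E_i$. Norms on $E^k$ refer to the product measure $\mu^k$.

The \emph{type} of $z\in E^k$ is the vector $\alpha\in\N_0^n$ that counts its entries of each colour, and $E^k_\alpha$ is the set of points of type $\alpha$. Let $w$ be the function equal to $\binom k\alpha^{1/q}$ on $E^k_\alpha$, where $\binom k\alpha$ is the multinomial coefficient. For a function $F$ on $E^k$ let $SF$ be its average over all permutations of the variables, and define the seminorm
$$\|F\|_*=\|w\,SF\|_p.$$
For $I\subset\{1,\dots,k\}$ define $w_I$ and $S_I$ in the same way, using only the variables with index in $I$. Since $S=SS_I$ and $w\le n^k$,
\begin{equation}\label{trivial}
\|F\|_*\le n^k\|S_IF\|_p\le n^k\|F\|_p.
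\end{equation}

A \emph{kernel} is a measurable function $g\colon E^2\to\R$. We write
$$[g]=\sup_{y\in E}\|g(y,\cdot)\|_p,\qquad\Psi^y_k[g](z)=\prod_{m=1}^kg(z_{m-1},z_m),\quad\text{where }z_0=y.$$
Integrating from the last variable to the first gives, for any kernels $g_1,\dots,g_k$,
\begin{equation}\label{chain}
\Big\|\prod_{m=1}^kg_m(z_{m-1},z_m)\Big\|_p\le\prod_{m=1}^k[g_m].
\end{equation}
Let $\V$ be the set of measurable $V\colon E\to[0,\infty)$ with $\int_{E_i}V^q\,d\mu\le1$ for every $i$. For $g\ge0$ put
\begin{equation}\label{rho}
\rho(g)=\sup_{V\in\V}\,\limsup_{j\uparrow\infty}\Big(\int_{E^j}\prod_{m=1}^jg(z_{m-1},z_m)V(z_m)\,\mu^j(dz)\Big)^{1/j},\quad\text{where now }z_0=z_j.
\end{equation}
The following estimate is the core of the paper. It is proved in Section~\ref{upper}.

\begin{prop}[Symmetrised products]\label{key}
For every $\eps\in(0,1]$ there is $C$, depending only on $\eps$, $n$ and $p$, such that every kernel $g\ge0$ with $[g]\le1$ satisfies
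$$\|\Psi^y_k[g]\|_*\le C\,(\rho(g)+\eps)^k\qquad\text{for all }y\in E,\ k\in\N.$$
\end{prop}

\subsection{Moment asymptotics}\label{moments}

Assume \eqref{cond}. Since $G>0$, the set $\{u=\infty\}$ is null for each measure $\phi_i^{2p}\,dy$. Let $E_i=\{u<\infty\}\times\{i\}$, and let $\mu$ equal $\phi_i^{2p}\,dy$ on $E_i$. Functions on $B$ are regarded as functions on $E$. We reset $G$ to $1$ on the diagonal of $B^2$, which changes no integral.

Le Gall's moment formula, see \cite{LG86} and \cite[Lemma~3.1(i)]{KM06}, states that
\begin{equation}\label{legall}
\E_x\Big[\prod_{m=1}^k\langle f_m,\ell\rangle\Big]=\int_{B^k}\prod_{j=1}^p\Big(\sum_{\sigma}G(x_j,y_{\sigma(1)})\prod_{m=2}^kG(y_{\sigma(m-1)},y_{\sigma(m)})\Big)\prod_{m=1}^kf_m(y_m)\,dy,
\end{equation}
where $\sigma$ runs over the permutations of $\{1,\dots,k\}$. By monotone convergence it holds for all our domains and all Borel functions $f_m\ge0$. The set $E^k_\alpha$ consists of $\binom k\alpha$ product sets, and $w^p=\binom k\alpha^{p-1}$ there. Hence
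\begin{equation}\label{Q}
Q_\alpha(x):=\E_x\Big[\Big(\prod_{i=1}^n\frac{X_i^{\alpha_i}}{\alpha_i!}\Big)^p\Big]=\int_{E^k_\alpha}\prod_{j=1}^p\big(w\,S\Psi_k^{x_j}[G]\big)\,d\mu^k.
\end{equation}
By \eqref{cond}, the kernel
\begin{equation}\label{g}
g(y,z)=\frac1D\,G(y,z)\Big(\frac{u(z)}{u(y)}\Big)^{1/p}
\end{equation}
satisfies $[g]\le1$. For $V\in\V$ let $\A_V$ be the operator on $L^2(\mu)$ with kernel $V(y)^{1/2}G(y,z)V(z)^{1/2}$. The next two propositions are proved in Section~\ref{identification}.

\begin{prop}[The variational formula]\label{ident}
Assume \eqref{cond}. Each $\A_V$ is positive semidefinite with Hilbert--Schmidt norm $\|\A_V\|_\HS\le nD$, and
$$\lambda_*:=\sup_{V\in\V}\|\A_V\|=D\rho(g)=\frac p\Theta.$$
If the infimum in \eqref{Theta} is attained, then so is this supremum.
\end{prop}

\begin{prop}[Lower bounds]\label{lower}
Assume \eqref{cond}.
\begin{enumerate}
\item[(i)] For all $x\in B^p$ and $V\in\V$ there is $c>0$ such that $\E_x[X^{pk}]\ge c\,k!^p\,\|\A_V\|^{pk}$ for all $k$.
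\item[(ii)] There are $c>0$, functions $V_l\in\V$ with $\|\A_{V_l}\|\to\lambda_*$, and probability measures $\pi_l$ on $B$ such that
$$\int\E_{(y,\dots,y)}[X^{pk}]\,\pi_l(dy)\ge c\,k!^p\,\|\A_{V_l}\|^{pk}\qquad\text{for all }k,l.$$
\end{enumerate}
\end{prop}

\subsection{Completion of the proofs}\label{completion}

We use two standard facts. First, by Stirling's formula,
\begin{equation}\label{stirling}
\frac{m!^p}{(pm)!}\asymp(1+m)^{(p-1)/2}\,p^{-pm}\qquad\text{for }m\in\N_0,
\end{equation}
with constants depending only on $p$. Second, by \cite[Lemma~2.3]{KM02}, if a random variable $Z\ge0$ satisfies $\frac1k\log\E[Z^k/k!^p]\to p\log\lambda$ for some $\lambda\in(0,\infty)$, then $a^{-1/p}\log\P\{Z>a\}\to-p/\lambda$.

\begin{proof}[Proof of Theorem~\ref{tails}]
Proposition~\ref{ident} gives $p/\Theta=\lambda_*\le nD$. Suppose that $U=\prod_ju(x_j)^{1/p}$ is finite. As $u\ge1$, we have $\Psi_k^{x_j}[G]\le D^ku(x_j)^{1/p}\Psi_k^{x_j}[g]$. By \eqref{Q}, H\"older's inequality and Proposition~\ref{key},
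$$Q_\alpha(x)\le\prod_{j=1}^p\|\Psi_k^{x_j}[G]\|_*\le C^pU(\lambda_*+\eps D)^{pk}.$$
There are at most $(k+1)^n$ types, so the multinomial theorem gives
\begin{equation}\label{mom}
\|X^k/k!\|_{L^p(\P_x)}\le CU^{1/p}(k+1)^n(\lambda_*+\eps D)^k.
\end{equation}
For $\theta=\Theta/(1+\eps D\Theta)$ we have $\theta/p=(\lambda_*+p\eps D)^{-1}$, and therefore
$$\|e^{\theta X/p}\|_{L^p(\P_x)}\le CU^{1/p}\sum_{k\ge0}(k+1)^n\Big(\frac{n+\eps}{n+2\eps}\Big)^k.$$
This proves \eqref{uniform}. By \eqref{mom} and Proposition~\ref{lower}(i), $\frac1k\log\E_x[X^{pk}/k!^p]\to p\log\lambda_*$. The second fact, applied to $Z=X^p$, yields \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{critical}]
We have $e^{\theta X}\ge\sum_k(\theta X)^{pk}/(pk)!$. Integrate against $\pi_l$, use Proposition~\ref{lower}(ii) and \eqref{stirling}, and let $l\uparrow\infty$. This gives
$$\sup_x\E_x[e^{\theta X}]\ge c'\sum_{k\ge0}(1+k)^{(p-1)/2}(\theta/\Theta)^{pk}\ge c''(\Theta-\theta)^{-(p+1)/2}.$$
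If the infimum in \eqref{Theta} is attained, use instead Proposition~\ref{lower}(i) with a $V$ for which $\|\A_V\|=\lambda_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Sufficiency is \eqref{uniform} with $u=\1$ and small $\eps$. Conversely, suppose that $\E_x[e^X]$ is bounded. Then $\K\1$ is bounded, since $\sum_iX_i^p\le X^p\le p!\,e^X$. Thus \eqref{cond} holds, and \eqref{blowup} excludes $\Theta\le1$.
\end{proof}

\section{Moment asymptotics: the upper bound}\label{upper}

In this section we prove Proposition~\ref{key}, in the setting of Section~\ref{kernels}. All constants may depend on $n$ and $p$, but never on the space or the kernel.

We read $z_0,z_1,\dots,z_k$ as a path. The points visited so far define a probability measure on $E$. For all but a tiny fraction of the orderings of a given set of points, most steps have bounded density with respect to this measure. This takes the place of compactness. It reduces the problem to bounded kernels on a probability space, and these can be approximated by step functions, uniformly in the space. We present the steps in reverse order.

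\subsection{Powers of an integral operator}

For a kernel $g$ and a given $V\in\V$ let
$$A_gh(y)=\int g(y,z)V(z)h(z)\,\mu(dz).$$
We write $\|A_g\|_\infty$ for the operator norm on the bounded measurable functions with the supremum norm. By H\"older's inequality, $\|A_g\|_\infty\le n[g]$.

\begin{lemma}\label{linear}
Let $g\ge0$ and $[g]\le1$. For $j\ge2$ the integral in \eqref{rho} is at most $n^j$, so that $\rho(g)\le n$. For every $\eps\in(0,1]$ there is $C_1=C_1(\eps)$ such that
$$\|A_g^j\|_\infty\le C_1(\rho(g)+\eps)^j\qquad\text{for all }V\in\V,\ j\ge0.$$
\end{lemma}

\begin{proof}
Write $A=A_g$ and $\rho=\rho(g)$. The measure $\nu=V^q\mu$ has mass at most $n$. Since $q\le2$,
\begin{equation}\label{smooth}
|Ah(y)|\le\|h\|_{L^q(\nu)}\le\sqrt n\,\|h\|_{L^2(\nu)}\qquad\text{for every }y\in E.
\end{equation}
So each row of the kernel of $A$ with respect to $\nu$ has $L^2(\nu)$-norm at most $\sqrt n$, and $A$ is Hilbert--Schmidt on $L^2(\nu)$ with $\|A\|_\HS\le n$. For $j\ge2$ the integral in \eqref{rho} equals $\tr A^j$. This proves the first claim.

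We recall some facts from \cite[Section~XI.6]{DS63} and \cite[Chapter~9]{Si05}. The eigenvalues $\lambda$ of $A$ satisfy $\sum|\lambda|^2\le\|A\|_\HS^2$. The entire function $\Delta(\zeta)=\prod_\lambda(1-\zeta\lambda)e^{\zeta\lambda}$ equals $\exp(-\sum_{j\ge2}\zeta^j\tr A^j/j)$ near zero. Where $\Delta(\zeta)\neq0$, Carleman's inequality states that
$$|\Delta(\zeta)|\,\|(1-\zeta A)^{-1}\|\le\exp\big(\tfrac12+\tfrac12|\zeta|^2\|A\|_\HS^2\big).$$
By \eqref{rho}, the series of traces converges for $|\zeta|<1/\rho$. So $\Delta$ has no zero there, and all eigenvalues satisfy $|\lambda|\le\rho$. On the circle $|\zeta|=1/(\rho+\eps)$ we get
$$\log|\Delta(\zeta)|\ge-\sum_\lambda\frac{|\zeta\lambda|^2}{2(1-|\zeta\lambda|)}\ge-\frac{n^2}{2\eps^2},$$
and hence $\|(1-\zeta A)^{-1}\|\le e^{1+n^2/\eps^2}$. By Cauchy's formula, $\|A^j\|\le e^{1+n^2/\eps^2}(\rho+\eps)^j$ on $L^2(\nu)$. Finally, \eqref{smooth} gives $\|A^j\|_\infty=\sup A^j\1\le n\|A^{j-1}\|$ for $j\geq1$.
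\end{proof}

\subsection{Three estimates for symmetrisation}

The first estimate lets us symmetrise groups of variables separately.

\begin{lemma}\label{split}
For every partition $I_1,\dots,I_J$ of $\{1,\dots,k\}$ and every $F$,
$$\|F\|_*\le\Big(\prod_{j=1}^J(|I_j|+1)^n\Big)\,\big\|(w_{I_1}S_{I_1})\cdots(w_{I_J}S_{I_J})F\big\|_p.$$
\end{lemma}

\begin{proof}
Put $\tilde w=\prod_jw_{I_j}$ and $\tilde F=S_{I_1}\cdots S_{I_J}F$. By H\"older's inequality,
$$|SF|=|S\tilde F|\le\big(S|\tilde w\tilde F|^p\big)^{1/p}\big(S\tilde w^{-q}\big)^{1/q}.$$
Permute a point of $E^k_\alpha$ uniformly at random. The groups receive given types $\alpha^1,\dots,\alpha^J$ with sum $\alpha$ with probability $\prod_j\binom{|I_j|}{\alpha^j}/\binom k\alpha$, and on this event $\tilde w^q=\prod_j\binom{|I_j|}{\alpha^j}$. Summing over the types gives $S\tilde w^{-q}\le w^{-q}\prod_j(|I_j|+1)^n$. Now multiply the display by $w$ and take $L^p$-norms.
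\end{proof}

The second estimate is a form of the counting of empirical measures used in \cite{KM02,KM06}.

\begin{lemma}\label{types}
Let $\mu$ be a probability measure, and partition $E$ into at most $N$ cells, each of one colour. For each $k$ there is a family $(V_\beta)$ of at most $(k+1)^N$ elements of $\V$ such that
$$\|F\|_*\le(k+1)^N\sum_\beta\int F\,V_\beta^{\otimes k}\,d\mu^k$$
for every $F\ge0$ that is constant on products of cells.
\end{lemma}

\begin{proof}
Discard the null cells. Let $\beta=(\beta_P)$ run over the ways of assigning numbers in $\N_0$ with sum $k$ to the cells $P$. Let $\alpha$ be the resulting type. The set $\Omega_\beta$ of points with $\beta_P$ entries in each cell $P$ has measure $\binom k\beta\prod_P\mu(P)^{\beta_P}$.

On a cell $P$ of colour $i(P)$ put $V_\beta=\big(\beta_P/(\alpha_{i(P)}\mu(P))\big)^{1/q}$, with $0/0=0$. Then $V_\beta\in\V$. Both $SF$ and $V_\beta^{\otimes k}$ are constant on $\Omega_\beta$, so
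$$\int F\,V_\beta^{\otimes k}\,d\mu^k\ge\int_{\Omega_\beta}SF\;V_\beta^{\otimes k}\,d\mu^k=\|\1_{\Omega_\beta}SF\|_p\,\Big(\binom k\beta\prod_P\Big(\frac{\beta_P}{\alpha_{i(P)}}\Big)^{\beta_P}\Big)^{1/q}.$$
The last bracket is $\binom k\alpha$ times a product of multinomial probabilities, one for each colour. Each is evaluated at its mean, which is its most likely value. So their product is at least $(k+1)^{-N}$. Summing over $\beta$ proves the lemma.
\end{proof}

The third estimate shows that symmetrisation makes kernels of small operator norm negligible, even if their $L^p$-norm is not small.

\begin{lemma}\label{small}
Let $\mu$ be a probability measure. Let $R_1,\dots,R_J$ be kernels with $|R_j|\le1$ and with operator norm at most $\eta$ on $L^2(\mu)$. Then the function $F(y,z)=\frac1{J!}\sum_\sigma\prod_jR_j(y_j,z_{\sigma(j)})$ on $E^J\times E^J$ satisfies
$$\|F\|_p^p\le\prod_{j=1}^J\Big(\eta^2+\frac1j\Big).$$
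\end{lemma}

\begin{proof}
Since $|F|\le1$ and $p\ge2$,
$$\|F\|_p^p\le\|F\|_2^2=\frac1{J!}\sum_\sigma\int\prod_jR_j(y_j,z_j)R_j(y_j,z_{\sigma(j)})\,d\mu^{2J}.$$
The integral factorises over the cycles of $\sigma$. A cycle $(j_1,\dots,j_l)$ contributes the trace of $R_{j_1}^*R_{j_1}\cdots R_{j_l}^*R_{j_l}$, whose modulus is at most $\|R_{j_1}\|_\HS^2\,\eta^{2(l-1)}\le\eta^{2(l-1)}$. If $c(\sigma)$ is the number of cycles, then $\sum_\sigma\eta^{2(J-c(\sigma))}=\prod_{j=1}^J(1+(j-1)\eta^2)$, and the claim follows.
\end{proof}

\subsection{Kernels on a probability space}

We next prove the required bound on a probability space, for a kernel whose large values are damped by a factor $\tau$. It is essential that $\tau$ does not depend on the level $M$ at which the damping starts.

\begin{lemma}\label{block}
For every $\eps\in(0,1]$ there is $\tau=\tau(\eps)\in(0,1)$, and for every $M\ge1$ there is $L_0=L_0(\eps,M)$, with the following property. If $\mu$ is a probability measure, $g\ge0$ and $[g]\le1$, then
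$$\big\|\Psi_L^y\big[g\1_{\{g\le M\}}+\tau g\1_{\{g>M\}}\big]\big\|_*\le(\rho(g)+4\eps)^L\qquad\text{for all }y\in E,\ L\ge L_0.$$
\end{lemma}

\begin{proof}
Write $\rho=\rho(g)\in[0,n]$, $g_0=g\1_{\{g\le M\}}$ and $b=g-g_0$.

\emph{Step 1: The constants.} Choose $j_0\geq2$ such that $nC_1(t+\eps)^{j_0-1}\le\frac12(t+2\eps)^{j_0}$ for all $t\in[0,n]$, and put $C_2=(n/\eps)^{j_0}$. Choose $\delta\in(0,\frac1{12})$ and then $\tau$ such that
\begin{equation}\label{delta}
\delta^{-6\delta}\Big(\frac{2^{n+1}C_2}\eps\Big)^{12\delta}\le\frac{n+3\eps}{n+2\eps},\qquad6n\tau^\delta\le\eps.
\end{equation}
These constants depend only on $\eps$. Given $M$, choose $\eta\in(0,1)$ such that
\begin{equation}\label{eta}
j_0n^{j_0}M\eta\le\tfrac12\eps^{j_0},\qquad6nM\eta^{\delta/(2p)}\le\eps.
\end{equation}

\emph{Step 2: Approximation by a step function.} We use the weak regularity argument of Frieze and Kannan \cite{FK99}. Given a finite partition of $E$, let $s$ be the kernel obtained by averaging $g_0$ over products of cells, with $s=0$ on products of measure zero. Put $r=g_0-s$.

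Fix $\eta'>0$ and start from the partition $E_1,\dots,E_n$. If $|\int_{P\times P'}r\,d\mu^2|>\eta'$ for some measurable sets $P,P'$, refine the partition by $P$ and $P'$. This increases $\|s\|_2^2\le M^2$ by at least $\eta'^2$. So the procedure stops with at most $N$ cells, where $N$ depends only on $M$ and $\eta'$. We have $0\le s\le M$ and $|r|\le M$. By Jensen's inequality, $[s]\le1$ and hence $[r]\le2$.

If $\|f\|_q,\|f'\|_q\le1$, splitting $f$ and $f'$ at height $t$ gives $|\iint f(y)r(y,z)f'(z)\,d\mu^2|\le4\eta't^2+2Mt^{1-q}$. We choose $t$ and then $\eta'$, in terms of $M$ and $\eta$, so that this is at most $\eta$. Then
\begin{equation}\label{rsmall}
r\text{ has norm at most $\eta$ as an operator }L^q(\mu)\to L^p(\mu).
\end{equation}
Since $q\le2\le p$, its norm on $L^2(\mu)$ is also at most $\eta$.

We claim that, for every $V\in\V$,
\begin{equation}\label{powers}
\|A_s^j\|_\infty\le C_2(\rho+2\eps)^j\qquad\text{for all }j\ge0.
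\end{equation}
Indeed, $s\le M$ and \eqref{rsmall} give $\|A_sA_r\|_\infty\le M\|V\|_q^2\,\eta\le Mn^2\eta$. By telescoping,
$$A_s^{j_0}=A_sA_{g_0}^{j_0-1}-\sum_{j=1}^{j_0-1}A_s^jA_rA_{g_0}^{j_0-1-j}.$$
As $0\le g_0\le g$, Lemma~\ref{linear} and \eqref{eta} yield
$$\|A_s^{j_0}\|_\infty\le nC_1(\rho+\eps)^{j_0-1}+j_0n^{j_0}M\eta\le(\rho+2\eps)^{j_0}.$$
Together with $\|A_s\|_\infty\le n$, this implies \eqref{powers}.

\emph{Step 3: Expansion.} The kernel in the lemma is $s+r+\tau b$. Expanding the product gives a sum over words $\omega\in\{s,r,b\}^L$ of the functions
$$\Psi_\omega(z)=\prod_{m=1}^L\omega_m(z_{m-1},z_m),$$
with a factor $\tau$ for every letter $b$. By \eqref{trivial} and \eqref{chain}, $\|\Psi_\omega\|_*\le(2n)^L$. So the words with at least $\delta L$ letters $b$ contribute at most $(6n\tau^\delta)^L\le\eps^L$ in total. From now on $\omega$ has fewer than $\delta L$ letters $b$.

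\emph{Step 4: Words with more than $5\delta L$ letters $r$.} At least $3\delta L-2$ indices $m\in\{2,\dots,L-1\}$ satisfy $\omega_m=r$ and $\omega_{m\pm1}\ne b$. Among them choose a set $I$ within one residue class modulo $3$, with $|I|\ge\delta L-1$.

Fix all variables except $z_{m-1}$ and $z_m$ for $m\in I$. Then $\Psi_\omega=F\prod_{m\in I}M^3R_m(z_{m-1},z_m)$, where
$$R_m(y',z')=M^{-3}\,\omega_{m-1}(z_{m-2},y')\,r(y',z')\,\omega_{m+1}(z',z_{m+1}),$$
and the product $F$ of the other factors depends only on the fixed variables. The kernels $R_m$ satisfy the assumptions of Lemma~\ref{small}. Moreover $\|F\|_p\le2^L$, by \eqref{chain} with the missing factors replaced by $1$. Hence, by \eqref{trivial},
$$\|\Psi_\omega\|_*\le n^L\|S_I\Psi_\omega\|_p\le(2nM)^L\prod_{j=1}^{|I|}\Big(\eta^2+\frac1j\Big)^{1/p}\le\big(2nM\eta^{\delta/(2p)}\big)^L,$$
once $L$ is large in terms of $\delta$ and $\eta$. By \eqref{eta}, these words contribute at most $\eps^L$ in total.

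\emph{Step 5: The remaining words.} They have at most $6\delta L$ letters other than $s$, so their number is at most $\sum_{j\le6\delta L}\binom Lj2^j\le\delta^{-6\delta L}$. Let $I$ be the set of $m\in\{1,\dots,L\}$ such that $z_m$ occurs in a factor other than $s$, and let $I'$ be its complement. Then $|I|\le12\delta L$, and $\Psi_\omega$ depends on the variables in $I'$ only through their cells.

Apply Lemma~\ref{split} to the partition into $I'$ and the singletons of $I$. Then apply Lemma~\ref{types} to the variables in $I'$. With $z_I=(z_m)_{m\in I}$ this gives
\begin{equation}\label{frozen}
\|\Psi_\omega\|_*\le2^{n|I|}(L+1)^{n+2N}\sup_{V\in\V}\Big\|\int|\Psi_\omega|\prod_{m\in I'}V(z_m)\,\mu(dz_m)\Big\|_{L^p(dz_I)}.
\end{equation}
The inner integral is a product of kernels, one for each pair of consecutive elements of $\{0\}\cup I$, followed by a factor of the form $A_s^j\1$. If two such elements are adjacent, their kernel has $[\,\cdot\,]\le2$. If $j\ge1$ indices lie between them, their kernel is $(y',z')\mapsto A_s^j[s(\cdot,z')](y')$, and Minkowski's inequality gives $[\,\cdot\,]\le\|A_s^j\|_\infty$. By \eqref{chain} and \eqref{powers}, the norm in \eqref{frozen} is at most
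$$(2C_2)^{|I|+1}(\rho+2\eps)^{L-|I|}\le2C_2\,(2C_2/\eps)^{12\delta L}(\rho+2\eps)^L.$$
By \eqref{delta}, the words of this step contribute at most $2C_2(L+1)^{n+2N}(\rho+3\eps)^L$. Adding $2\eps^L$ from Steps 3 and 4, we obtain at most $(\rho+4\eps)^L$ for large $L$, uniformly in $\rho\in[0,n]$.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}

Write $\rho=\rho(g)$ and $\Psi=\Psi_k^y[g]$, and take $\tau$ from Lemma~\ref{block}. Choose, in this order, $\kappa>0$, $M\ge2$ and $L\ge L_0(\eps,M)$ such that
\begin{equation}\label{kappa}
\tau^{-\kappa}\le\frac{n+5\eps}{n+4\eps},\qquad2n(3M^{-p})^{\kappa/q}\le\eps,\qquad(L+1)^{n/L}\le\frac{n+6\eps}{n+5\eps}.
\end{equation}

\emph{Step 1: A reference measure built from the past.} Divide $\{1,\dots,k\}$ into blocks $\{t+1,\dots,t+L\}$, for $t=0,L,2L,\dots$, of which the last may be shorter. Fix a probability density $f_0\colon E\to(0,\infty)$. For $t\ge L$ let $f_t$ be the probability density proportional to
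$$\frac12f_0+\frac1{2t}\sum_{l=1}^tg(z_l,\cdot)^p.$$
This function has integral at most one, so it is a lower bound for $f_t$. Call an index $m$ in the block $\{t+1,\dots,t+L\}$ \emph{bad} if $g(z_{m-1},z_m)^p>M^pf_t(z_m)$. Let $\tilde\Psi$ be $\Psi$ multiplied by a factor $\tau$ for each bad index.

Fix $z_1,\dots,z_t$, and consider the probability measure $\mu'=f_t\mu$ and the kernel $g'(y',z')=g(y',z')f_t(z')^{-1/p}$. Computed with respect to $\mu'$, we have $[g']=[g]$. We also have $\rho(g')=\rho$, by the substitution $V=V'f_t^{1/q}$ in \eqref{rho}. An index $m$ in the block is bad exactly if $g'(z_{m-1},z_m)>M$.

The factor $\prod_mf_t(z_m)^{-1/p}$ is symmetric in the variables of the block, so the passage from $(g,\mu)$ to $(g',\mu')$ preserves $\|\cdot\|_*$. By Lemma~\ref{block}, the factor of $\tilde\Psi$ belonging to a full block therefore has $\|\cdot\|_*\le(\rho+4\eps)^L$ as a function of the variables of that block, whatever the earlier variables are. For a shorter block we have the bound $n^L$, by \eqref{trivial} and \eqref{chain}.

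Now apply Lemma~\ref{split} to the partition into blocks, and integrate over the blocks from the last to the first. At each stage, Minkowski's inequality lets us take the $L^p$-norm in the current block inside the averages over permutations of the earlier blocks. We obtain
\begin{equation}\label{damped}
\|\tilde\Psi\|_*\le(L+1)^{n(k/L+1)}\,(n/\eps)^L\,(\rho+4\eps)^k.
\end{equation}

\emph{Step 2: Few orderings have many bad indices.} Let $m_0=\lceil LM^p\rceil$. Call an index $m>m_0$ \emph{extreme} if
\begin{equation}\label{extreme}
\#\big\{1\le l\le m-1\,:\,g(z_l,z_m)\ge g(z_{m-1},z_m)\big\}\le3M^{-p}(m-1).
\end{equation}
Every bad index $m>m_0$ is extreme. Indeed, by the lower bound for $f_t$, at most $2tM^{-p}$ indices $l\le t$ are counted in \eqref{extreme}, and the number of other indices is at most $L\le M^{-p}(m-1)$.

Fix a point of $E^k$, permute its entries uniformly at random, and reveal them from the last position to the first. (Sequential exposure of this kind is familiar from the entropy proof of Br\'egman's theorem \cite{Ra97}.) The entries in positions $m,\dots,k$ determine which indices greater than $m$ are extreme. Given these entries, the entry in position $m-1$ is uniform among the $m-1$ remaining ones.

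At most $3M^{-p}(m-1)$ of these choices make $m$ extreme. To see this, apply \eqref{extreme} to such a choice with the smallest value of $g(\cdot,z_m)$. Hence any $j$ given indices are all extreme with probability at most $(3M^{-p})^j$. The set $\Omega\subset E^k$ of points with more than $\kappa k$ extreme indices therefore satisfies
$$S\1_\Omega\le2^k(3M^{-p})^{\kappa k}.$$
By H\"older's inequality, $S(\Psi\1_\Omega)\le(S\Psi^p)^{1/p}(S\1_\Omega)^{1/q}$. Since $\|\Psi\|_p\le1$ and $w\le n^k$, it follows from \eqref{kappa} that $\|\Psi\1_\Omega\|_*\le\eps^k$.

\emph{Step 3: Conclusion.} Outside $\Omega$ there are at most $\kappa k+m_0$ bad indices. Thus $\Psi\le\Psi\1_\Omega+\tau^{-\kappa k-m_0}\tilde\Psi$. By \eqref{damped} and \eqref{kappa},
$$\|\Psi\|_*\le\eps^k+\tau^{-m_0}(L+1)^n(n/\eps)^L\,(\rho+6\eps)^k.$$
All constants depend only on $\eps$, $n$ and $p$. Replacing $\eps$ by $\eps/6$ completes the proof.\qed

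\section{Identification of the variational formula and lower bounds}\label{identification}

We return to the setting of Section~\ref{moments} and prove Propositions~\ref{ident} and~\ref{lower}.

\subsection{Identification of $\rho(g)$}

We use the classical duality between the two notions of energy, see \cite[Section~1.5]{FOT11}: for Borel $f\ge0$,
\begin{equation}\label{duality}
\iint f(y)G(y,z)f(z)\,dy\,dz=\sup_\psi\Big(\int f|\psi|\,dy\Big)^2,
\end{equation}
where $\psi$ runs over the elements of $\D(B)$ with $\frac12\|\nabla\psi\|_2^2\le1$.

\begin{proof}[Proof of Proposition~\ref{ident}]
The factors $u$ in \eqref{g} cancel in the cyclic integrals \eqref{rho}. For $j=2$, Lemma~\ref{linear} therefore gives $\|\A_V\|_\HS\le nD$. For every $j\ge2$ the integral equals $D^{-j}\tr\A_V^j$. The operator $\A_V$ is positive semidefinite, because the kernels $\mathsf p_t$ are. Hence $(\tr\A_V^j)^{1/j}\to\|\A_V\|$, and $D\rho(g)=\lambda_*$.

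Let $h\ge0$ run over the unit ball of $L^2(\mu)$. By \eqref{duality},
$$\|\A_V\|=\sup_h\,\langle h,\A_Vh\rangle=\sup_h\,\sup_\psi\Big(\int_EhV^{1/2}|\psi|\,d\mu\Big)^2=\sup_\psi\int_EV\psi^2\,d\mu.$$
By the duality of $L^p$ and $L^q$ on each $E_i$, the supremum of the last integral over $V\in\V$ equals $\sum_i\|\phi_i\psi\|_{2p}^2$, and it is attained when finite. This proves $\lambda_*=p/\Theta$ and the last statement.
\end{proof}

\subsection{Near maximisers with a uniform spectral gap}

Let $V\in\V$ be nontrivial, and let $\lambda_1(V)\ge\lambda_2(V)\ge\dots\geq 0$ be the eigenvalues of $\A_V$. The kernel of $\A_V$ is strictly positive on $\{V>0\}^2$. By the Perron--Frobenius theorem for compact operators, $\lambda_1(V)=\|\A_V\|$ is simple and has an eigenfunction that is positive on $\{V>0\}$. Put
$$\gamma(V)=1-\lambda_2(V)/\lambda_1(V)>0.$$
When there is no maximiser we need the following substitute. Its proof uses nodal domains, as in the proof of Cheeger's inequality.

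\begin{lemma}\label{gap}
There are $V_l\in\V$ with $\lambda_1(V_l)\to\lambda_*$ and $\inf_l\gamma(V_l)>0$.
\end{lemma}

\begin{proof}
As $\eps\downarrow0$, the quantity
$$H(\eps)=\inf\big\{\|\A_V\|_\HS^2\,:\,V\in\V,\ \lambda_1(V)\ge\lambda_*-\eps\big\}$$
increases to some $H\in[\lambda_*^2,n^2D^2]$. Fix $\eps\in(0,\lambda_*)$ with $H(\eps)>\frac23H$. Choose $V_l$ with $\lambda_*-\eps/2\le\lambda_1(V_l)\to\lambda_*$ and $\|\A_{V_l}\|_\HS^2\le\frac43H$. It suffices to show that $\lambda_2(V_l)<\lambda_*-\eps$.

Suppose not, and let $f$ be a real eigenfunction for $\lambda_2(V_l)$. It is orthogonal to the first eigenfunction, so it changes sign. Since the kernel is nonnegative, $\A_{V_l}f^\pm\ge\lambda_2(V_l)f^\pm$. Thus both functions $V^\pm=V_l\1_{\{\pm f>0\}}\in\V$ satisfy $\lambda_1(V^\pm)\ge\lambda_*-\eps$. Their supports are disjoint, so
$$\|\A_{V_l}\|_\HS^2\ge\|\A_{V^+}\|_\HS^2+\|\A_{V^-}\|_\HS^2\ge2H(\eps)>\tfrac43H,$$
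a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{lower}}

Fix a nontrivial $V\in\V$ and $k\ge1$, and write $\lambda=\lambda_1(V)$ and $\gamma=\gamma(V)$. Write the normalised positive eigenfunction as $V^{1/2}h$. Under a probability measure $\mathbf P$, let $Z_0,Z_1,\dots$ be the stationary Markov chain on $E$ with marginal law $\pi=Vh^2\mu$ and transition kernel
$$\frac{G(y,z)V(z)h(z)}{\lambda h(y)}\,\mu(dz).$$
The chain is reversible, has nonnegative spectrum, and has spectral gap at least $\gamma$.

Let $N=(N_1,\dots,N_n)$ be the type of $(Z_1,\dots,Z_k)$. Summing the covariances gives $\operatorname{Var}N_i\le2k\pi(E_i)/\gamma$, and hence $\mathbf E\big[(\sqrt{N_i}-\sqrt{k\pi(E_i)})^2\big]\le2/\gamma$. Put $R=\sqrt{8n/\gamma}$, and let $\Lambda$ be the set of types $\alpha$ with $|\sqrt{\alpha_i}-\sqrt{k\pi(E_i)}|\le R$ for all $i$. Then
\begin{equation}\label{Lambda}
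\mathbf P\{N\in\Lambda\}\ge\frac34,\qquad\sum_{\alpha\in\Lambda}\prod_{i=1}^n(1+\alpha_i)^{-1/2}\le n^{3/2}(4R+1)^{n-1}k^{-1/2}.
\end{equation}
The first bound is Chebyshev's inequality. For the second, note that some $\alpha_i$ is at least $k/n$ and is determined by the other coordinates. The sum over each of the other coordinates is at most $4R+1$.

For $x\in B^p$ put $\Gamma_x=\min_jG(x_j,\cdot)>0$ and $F_x(z)=\Gamma_x(z_1)\prod_{m=2}^kG(z_{m-1},z_m)$. The function $\1_{E^k_\alpha}V^{\otimes k}/w$ is symmetric and has $L^q$-norm at most one. By \eqref{Q} and H\"older's inequality,
$$Q_\alpha(x)^{1/p}\ge\|\1_{E^k_\alpha}w\,SF_x\|_p\ge a_\alpha(x):=\int_{E^k_\alpha}F_x\,V^{\otimes k}\,d\mu^k.$$
In the multinomial expansion of $X^{pk}$ keep the terms with exponents $p\alpha$, for $\alpha\in\Lambda$. By \eqref{stirling}, then H\"older's inequality and \eqref{Lambda},
$$\frac{\E_x[X^{pk}]}{(pk)!}\ge\frac{c_1}{p^{pk}}\sum_{\alpha\in\Lambda}a_\alpha(x)^p\prod_{i=1}^n(1+\alpha_i)^{(p-1)/2}\ge\frac{c_2\,k^{(p-1)/2}}{p^{pk}}\Big(\sum_{\alpha\in\Lambda}a_\alpha(x)\Big)^p.$$
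A second use of \eqref{stirling} gives
\begin{equation}\label{lowmom}
\E_x[X^{pk}]\ge c_3\,k!^p\Big(\sum_{\alpha\in\Lambda}a_\alpha(x)\Big)^p,
\end{equation}
where $c_3>0$ depends only on $n$, $p$ and a lower bound for $\gamma$.

To prove (i), observe that
$$\sum_{\alpha\in\Lambda}a_\alpha(x)=\lambda^{k-1}\,\mathbf E\Big[\frac{\Gamma_x(Z_1)}{h(Z_1)}\,\frac1{h(Z_k)}\,;\,N\in\Lambda\Big].$$
Choose $c_4>0$ such that each of the sets $\{\Gamma_x/h<c_4\}$ and $\{1/h<c_4\}$ has $\pi$-measure at most $\frac14$. By \eqref{Lambda} the expectation is at least $c_4^2/4$, and (i) follows from \eqref{lowmom}.

To prove (ii), start all motions at a common point with law $\pi$, projected to $B$. Then
$$\int\sum_{\alpha\in\Lambda}a_\alpha(y,\dots,y)\,\pi(dy)=\lambda^k\,\mathbf E\Big[\frac{h(Z_0)}{h(Z_k)}\,;\,N\in\Lambda\Big]\ge\frac{\lambda^k}4,$$
because $\mathbf P\{h(Z_0)\ge h(Z_k)\}\ge\frac12$ by reversibility. Now (ii) follows from \eqref{lowmom} and Jensen's inequality, applied to the functions $V_l$ of Lemma~\ref{gap}.\qed

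\section{Appendix: Three counterexamples}

\begin{proof}[Proof of Proposition~\ref{sharp}(i)]
Let $B=\{y\in\R^3:y_3>0\}$ and $\phi_1(y)=1/|y|$. By the skew product decomposition, $X=\int_0^T|W(s)|^{-2}\,ds$ is the exit time of spherical Brownian motion from a hemisphere. Its mean is bounded. The first Dirichlet eigenvalue of the Laplacian on the hemisphere is $2$, so $\P_x\{X>t\}\ge c(x)e^{-t}$ with $c(x)>0$, and $\E_x[e^X]=\infty$. The same eigenvalue and the radial Hardy inequality give $\|\nabla\psi\|_2^2\ge(2+\frac14)\int\psi^2|y|^{-2}\,dy$. Hence $\Theta\ge\frac98$.
\end{proof}

In the other two parts we write $X[\varphi]$ and $\Theta[\varphi]$ for the quantities belonging to $\phi_1^4=\varphi$. Note that $\Theta[\varphi]^{-2}=\sup_\psi\int\varphi\psi^4\,dy/\|\nabla\psi\|_2^4$. This is subadditive and homogeneous in $\varphi$, invariant under translations, and continuous along increasing sequences.

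\begin{proof}[Proof of Proposition~\ref{sharp}(ii)]
The function $v(s)=s^{-1}\log^{-3/2}(1/s)$ is integrable on $(0,\frac12)$. Put $\chi(y)=v(y_3)\1_{(0,1/2)^3}(y)$. For every $s$ and every test function $\psi$,
$$\int_{\R^2}\psi(y',s)^4\,dy'\le4\|\psi\|_6^3\,\|\nabla\psi\|_2\le C\|\nabla\psi\|_2^4.$$
Hence $\Theta[c\chi]\ge2$ for some $c>0$. On the other hand, \eqref{legall} gives, for every $x$,
$$\E_x\big[\langle\chi,\ell\rangle^2\big]\ge c(x)\iint\frac{\chi(y)\chi(z)}{|y-z|^2}\,dy\,dz\ge c'(x)\int_0^{1/2}\!\!\int_0^sv(s)v(t)\log\frac1s\,dt\,ds=\infty.$$

Let $\chi_m=c\,2^{-m}(\chi\wedge t_m)$, with $t_m$ to be chosen. Let $R_m^2$ be the expectation of $e^{X[\chi_m]}-1$ when the motions start independently and uniformly on the unit sphere. It is finite by Theorem~\ref{main}, and tends to infinity with $t_m$. Translate $\chi_m$ by a vector of length $R_m$, and let $\xi_m$ be the value of $X$ for the translate. Let $\varphi_m$ be the sum of the first $m$ translates, and $\varphi=\lim_m\varphi_m$. Then $\Theta[\varphi_m]\ge\Theta[\varphi]\ge2$.

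From distance $R_m\ge2$, the hitting distribution of a unit sphere has mass $1/R_m$, and its density is comparable to $1/R_m$. Therefore $\P_0\{\xi_m>0\}\le R_m^{-2}$, and $\E_0[e^{\xi_m}-1]$ lies between two positive absolute constants. Since $X[\varphi_m]\le X[\varphi_{m-1}]+\xi_m$, H\"older's inequality gives
$$\E_0\big[e^{X[\varphi_m]/3}-e^{X[\varphi_{m-1}]/3}\big]\le\Big(\E_0\big[e^{X[\varphi_{m-1}]}\big]\;\E_0\big[e^{\xi_m}\big]\;\P_0\{\xi_m>0\}\Big)^{1/3}.$$
The first factor is finite by Theorem~\ref{main}. Choose $t_m$ inductively so large that $R_m\ge2m$ and the right hand side is at most $2^{-m}$. Then $\varphi$ is locally bounded and $\E_0[e^{X[\varphi]/3}]<\infty$. However, $\E_0[e^{X[\varphi]};\xi_m>0]$ is bounded away from zero while $\P_0\{\xi_m>0\}\to0$. So $e^{X[\varphi]}$ is not integrable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}(iii)]
Let $\chi$ be the multiple of the indicator of the unit ball with $\Theta[\chi]=1$. Put
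$$\varphi_m=\sum_{l=1}^m(1-2^{-l})\,\chi(\cdot-y^l),$$
where $y^1,y^2,\dots$ lie on a fixed line, at mutual distances at least $3$. All $\varphi_m$ are dominated by a multiple of the indicator of a cylinder, and for this weight $\K\1$ is bounded. Thus \eqref{cond} holds with $u=\1$ and a fixed $D$.

Choose $y^1$ arbitrarily, so that $\Theta[\varphi_1]>1$. Suppose that $\Theta[\varphi_{m-1}]>1$, and let $|y^m|\to\infty$. The operator $\A_V$ for $\varphi_m$ has diagonal blocks belonging to $\varphi_{m-1}$ and to the new ball. Its off-diagonal part has Hilbert--Schmidt norm $O(1/|y^m|)$, uniformly in $V$. By Proposition~\ref{ident}, $\liminf\Theta[\varphi_m]>1$. By \eqref{uniform}, there is $\theta>1$ such that $\E_0[e^{\theta X[\varphi_m]}]$ stays bounded.

Moreover, $X[\varphi_m]=X[\varphi_{m-1}]$ with probability tending to one. By H\"older's inequality we can therefore fix $y^m$ such that
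$$\Theta[\varphi_m]>1\qquad\text{and}\qquad\E_0\big[e^{X[\varphi_m]}\big]\le\E_0\big[e^{X[\varphi_{m-1}]}\big]+2^{-m}.$$
The limit $\varphi=\lim_m\varphi_m$ satisfies $\E_0[e^{X[\varphi]}]<\infty$ and $1\le\Theta[\varphi]\le(1-2^{-m})^{-1/2}$ for all $m$. Hence $\Theta[\varphi]=1$.
\end{proof}

\end{document}
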